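\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Supp}{\textnormal{Supp}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\PSL}{\textnormal{PSL}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tsig}{\tilde\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Growth of proper actions of wreath products]{The optimal growth of proper actions of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the growth of a proper action on a Hilbert space survives in a standard wreath product. Let $\rho,\tilde\rho$ be non-decreasing functions whose quotients by $\sqrt t$ are non-increasing. We show that $H\wr G$ has an action of growth $\tilde\rho$, for all groups $G,H$ with actions of growth $\rho$, if and only if an explicit series converges. For every unbounded $\rho$ there is a loss. For $\rho=t^\alpha$, a factor $(\log t)^b$ covers it exactly when $b>1/2$ if $\alpha<1/2$, and exactly when $b>1$ if $\alpha=1/2$.
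\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $G$, the Haagerup Property asks for an affine isometric action on a Hilbert space in which $\|g\cdot0\|$ tends to infinity with the word length $|g|$. To record how fast it does so, say that $\rho:\R_+\to\R_+$ is a \emph{compression function} for $G$ if some such action satisfies $\|g\cdot 0\|\ge\rho(|g|)$ for all $g\in G$. Thus compression is always equivariant and Hilbertian in this paper. Free groups admit the compression function $\sqrt t$, and a non-amenable group has no compression function with $\rho(t)/\sqrt t\to\infty$ \cite{GK,CTV}. Accordingly, we call $\rho$ \emph{admissible} if $\rho(0)=0$, and on $(0,\infty)$ the function $\rho$ is positive and non-decreasing while $\rho(t)/\sqrt t$ is non-increasing. Every finitely generated Haagerup group has an unbounded admissible compression function.

Cornulier, Stalder and Valette \cite[Theorem 1.1]{CSV} proved that if $G$ and $H$ are Haagerup, then so is the standard wreath product $H\wr G=H^{(G)}\rtimes G$. Their proof converts the Hilbert distance into an $L^1$-metric, and takes a square root to come back. Starting from $\rho$, it therefore produces at best $\sqrt\rho$. The quantitative versions due to Li \cite{Li} and Genevois \cite{Ge}, valid for all $G$, also pass through $L^1$. Sharp results are known for special groups $G$. For free groups, see \cite[Section 7]{CSV}. Naor and Peres \cite{NP1,NP2} computed compression exponents for $G$ of polynomial growth, and Brieussel and Zheng \cite{BZ} found the equivariant exponent of every $H\wr\Z$. At the finer level of functions, Tessera \cite{Te} showed that an integral test governs $C_2\wr\Z$, where $C_2$ is the group of order 2.

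Our main result describes all the admissible compression functions that can be asserted for $H\wr G$ from a compression function of $G$ and $H$.

\begin{thm}\label{main}
Let $\rho$ be an unbounded admissible function with $\rho(1)=1$, and let $r_k$ be the largest $t$ such that $\rho(t)=2^k$. There exists a finitely generated group $G_\rho$, admitting $\rho$ as a compression function, such that for every admissible function $\trho$ the following are equivalent:
\begin{itemize}
\item[(i)] whenever $\rho$ is a compression function for two finitely generated groups $G$ and $H$, the function $\trho$ is a compression function for $H\wr G$;
\item[(ii)] $\trho$ is a compression function for $C_2\wr G_\rho$;
\item[(iii)] $\displaystyle\sum_{k\ge1}\ \max_{1\le n\le k}\ \frac{n}{2^n}\left(\frac{\trho(2^nr_k)}{\rho(r_k)}\right)^2<\infty$, where $n$ ranges over integers.
\end{itemize}
\end{thm}

When these conditions hold, we say that $\rho$ \emph{guarantees} $\trho$. In the two main regimes, the series reduces to an integral.

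\begin{cor}\label{integrals}
Let $\rho,\trho$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Suppose that $\trho(t)/t^\alpha$ is non-increasing for some $\alpha<1/2$. Then $\rho$ guarantees $\trho$ if and only if
$\int_1^\infty(\trho/\rho)^2\,d\rho/\rho<\infty$.
\item[(b)] The function $\sqrt t$ guarantees $\trho$ if and only if
$\int_1^\infty \trho(t)^2\,t^{-2}\log t\,dt<\infty$.
\end{itemize}
\end{cor}

For $b>0$, set $\rho_b=\rho/\log^b(e^b+\rho)$; this is again an admissible function.

\begin{cor}\label{logs}
Let $\rho$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $\rho$ guarantees $\rho_b$ for all $b>1$, and for no $b\le1/2$. In particular, $\rho$ is a compression function for $G_\rho$ but not for $C_2\wr G_\rho$.
\item[(b)] If $\rho(t)=t^\alpha$ with $0<\alpha<1/2$, then $\rho$ guarantees $\rho_b$ if and only if $b>1/2$.
\item[(c)] If $\rho(t)=\sqrt t$, then $\rho$ guarantees $\rho_b$ if and only if $b>1$.
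\end{itemize}
\end{cor}

As $\rho_b$ is unbounded and the Haagerup Property can be checked on finitely generated subgroups, (a) recovers \cite[Theorem 1.1]{CSV}. It also shows that no power of $\rho$ is ever lost. On the other hand, however slowly $\rho$ grows, the class of groups with compression function $\rho$ is not closed under wreath products. Every threshold between $1/2$ and $1$ occurs (Example \ref{between}).

Theorem \ref{main} is about the worst case: particular groups $G$, such as free groups, cause no loss at all. It does not address growth faster than $\sqrt t$, which only amenable groups can have. Its positive half also holds for non-equivariant embeddings (Remark \ref{noneq}), but we prove optimality only for actions.

Section \ref{sec:kernels} fixes notation and puts the series in a more flexible form. In Section \ref{sec:lift} we lift conditionally negative definite functions from $G$ to $H\wr G$ without passing through $L^1$, and deduce (iii)$\Rightarrow$(i). The group $G_\rho$ is built in Section \ref{sec:group}. In Section \ref{sec:obstruction} we attach an $L^4$-metric to actions of lamplighter groups, and prove (ii)$\Rightarrow$(iii). The implication (i)$\Rightarrow$(ii) is trivial. The corollaries are derived in Section \ref{sec:appl}.

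\section{Kernels and compression functions}\label{sec:kernels}

A kernel $\kappa$ on a set is \emph{conditionally negative definite} if $\kappa(x,y)=\|f(x)-f(y)\|^2$ for some map $f$ into a Hilbert space. Convergent sums and integrals of such kernels are of the same kind. A function $\psi$ on a group is conditionally negative definite if the kernel $\psi(x^{-1}y)$ is; equivalently, $\psi(g)=\|g\cdot0\|^2$ for some affine isometric action. Then $\sqrt\psi$ is subadditive, and $e^{-\eta\psi}$ is positive definite for all $\eta>0$ \cite[Appendix C]{BHV}.

We write the elements of $H\wr G$ as $wx$, with $w\in H^{(G)}$ and $x\in G$, and identify $H$ with the functions supported on $\{1\}$. For the union of finite generating sets of $G$ and $H$, the word length is
\begin{equation}\label{length}
|wx|=m(w,x)+\sum_{y\in G}|w_y|,
\end{equation}
where $m(w,x)$ is the least length of a path from $1$ to $x$ in $G$ which visits $\Supp(w)$. If $\psi_H$ is conditionally negative definite on $H$, then so is $wx\mapsto\sum_y\psi_H(w_y)$ on $H\wr G$, as one sees from the action on a Hilbert direct sum.

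Throughout, $\rho,\trho,r_k$ are as in Theorem \ref{main}, and we set $\sigma=\rho^2$, $\tsig=\trho^2$. These two functions are non-decreasing, and their quotients by $t$ are non-increasing; hence they are subadditive. We have $\sigma(r_k)=4^k$, and $r_{k+1}\ge4r_k\ge 4^{k+1}$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ independent of the indices and group elements involved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. For integers $k,n\ge1$, put
$$a(k,n)=n\,2^{-n}4^{-k}\,\tsig(2^nr_k),\qquad m_k=\max_{1\le n\le k}a(k,n).$$
Condition (iii) reads $\sum m_k<\infty$. It is self-improving, in the following sense.

\begin{lem}\label{series}
For $j\in\Z$, let $\eps_j=\sup\{a(k,n): k,n\ge1,\ 0\le k-j\le3n\}$. If $\sum_{k\ge1}m_k<\infty$, then $\sum_{j\in\Z}\eps_j<\infty$.
\end{lem}

\begin{proof}
Given $(k,n)$, put $d=\lceil n/16\rceil$. Call the pair \emph{slow} if $r_{k+2d}>2^{n/2}r_k$, and \emph{fast} otherwise. Then $\eps_j\le\eps_j'+\eps_j''$, where $\eps'_j$ and $\eps''_j$ are the suprema over slow and fast pairs respectively (an empty supremum being $0$).

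For a slow pair,
$\tsig(2^nr_k)\le2^{n/2}\tsig(r_{k+2d})\le2^{n/2+1}4^{k+2d}m_{k+2d}$.
As $16^d\le16\cdot2^{n/4}$, we get $a(k,n)\le32\,n2^{-n/4}m_{k+2d}$. Each pair is involved in $3n+1$ of the $\eps'_j$, so
$$\sum_j\eps'_j\le32\sum_{n\ge1}n(3n+1)2^{-n/4}\sum_{k\ge1}m_k<\infty.$$

For a fast pair, $16^d\le r_{k+2d}/r_k\le2^{n/2}$, so $d\le n/2$. Let $k+d\le k'\le k+2d$. Then $2^dr_{k'}\le2^nr_k$, and therefore
$$\frac{a(k,n)}n=\frac{r_k}{4^k}\,\frac{\tsig(2^nr_k)}{2^nr_k}\le\frac{r_{k'}}{4^{k'}}\,\frac{\tsig(2^dr_{k'})}{2^dr_{k'}}=\frac{a(k',d)}d.$$
Since $d\le k'$, this gives $a(k,n)\le16m_{k'}$. Now fix $t>0$, and split the finite set $\{k:m_k>t\}$ into maximal intervals of integers. If $\eps''_j>16t$, then one of these intervals, say $J$, contains $[k+d,k+2d]$ for some $k,d$ with $0\le k-j\le48d$. Hence $\min J-49\,\#J\le j\le\max J$. It follows that
$$\#\{j:\eps''_j>16t\}\le50\,\#\{k:m_k>t\}.$$
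Integrating over $t$, we obtain $\sum\eps''_j\le800\sum m_k$.
\end{proof}

\section{Lifting conditionally negative definite functions}\label{sec:lift}

This section rests on the following statement.

\begin{thm}\label{lift}
Let $G,H$ be countable groups, $\psi$ a conditionally negative definite function on $G$, and $s>0$. There exists a conditionally negative definite function $\Psi_s$ on $H\wr G$ with the following properties.

(i) $\Psi_s$ vanishes on $H$, and $\Psi_s(x)\le32\psi(x)/s$ for $x\in G$.

(ii) If $\Supp(w)\cup\{1,x\}$ contains distinct points $y_0=1,y_1,\dots,y_N$ such that $\psi(y_i^{-1}y_j)\ge s\log(2N+2)$ for $i\ne j$, then $\Psi_s(wx)\ge N/2$.
\end{thm}

As in \cite[Section 4]{CSV}, we record the restriction of $w$ to subsets of $G$ that avoid $x$. The sharp boundary of a wall is replaced by a cut-off, as in \cite{NP2}. The subsets will be the level sets of a log-normal process.

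\subsection{The kernel $K_v$}
Let $\phi:\R_+\to[0,1]$ be equal to $1$ on $[0,1/2]$, to $0$ on $[1,\infty)$, and affine in between. For a function $v:G\to(0,\infty)$ and $r>0$, let $Y_r=\{y\in G:v_y>r\}$. Define
$$K_v(wx,w'x')=\int_0^\infty\big\|\phi(v_x/r)\,\delta_{w|Y_r}-\phi(v_{x'}/r)\,\delta_{w'|Y_r}\big\|^2\,2r\,dr,$$
where the norm is that of $\ell^2(H^{(Y_r)})$. Let $M$ be the maximum of $v$ on $\Supp(w^{-1}w')$, with $M=0$ if $w=w'$. The squared norm equals
\begin{equation}\label{integrand}
\begin{cases}\phi(v_x/r)^2+\phi(v_{x'}/r)^2&\text{if }r<M,\\ (\phi(v_x/r)-\phi(v_{x'}/r))^2&\text{if }r\ge M.\end{cases}
\end{equation}
So $K_v$ is an $H^{(G)}$-invariant conditionally negative definite kernel, and $K_{g\cdot v}(g\gamma,g\gamma')=K_v(\gamma,\gamma')$ for $g\in G$. As a function of $v$, the number $K_v(wx,w'x')$ is homogeneous of degree 2, depends only on the restriction of $v$ to $S=\Supp(w^{-1}w')\cup\{x,x'\}$, and is at most $8\max_Sv^2$.

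\begin{lem}\label{Kv}
With this notation:
\begin{itemize}
\item[(a)] $K_v(1,h)=0$ for $h\in H$;
\item[(b)] $K_v(x,x')\le16(v_x-v_{x'})^2$ for $x,x'\in G$;
\item[(c)] $K_v(wx,w'x')\ge(\max_Sv^2-4v_x^2)_+$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), we have $M\le v_1$, and $\phi(v_1/r)=0$ for $r<v_1$.

For (b), suppose that $v_{x'}\le v_x$. The integrand vanishes unless $v_{x'}\le r\le2v_x$. If $v_x\le2v_{x'}$, use that $\phi$ is 2-Lipschitz to bound the integral by $8(v_x-v_{x'})^2\log4$. Otherwise, bound it by $(2v_x)^2\le16(v_x-v_{x'})^2$.

For (c), let $2v_x\le r<\max_Sv$. Then $\phi(v_x/r)=1$, and either $r<M$ or $\phi(v_{x'}/r)=0$. In both cases \eqref{integrand} is at least 1.
\end{proof}

\subsection{Integration over $v$}
Let $(Z_x)_{x\in G}$ be a centered Gaussian process with $\E(Z_x-Z_y)^2=2\psi(x^{-1}y)/s$, and set $v_x=\exp(Z_x-\E Z_x^2)$. Then
\begin{equation}\label{overlap}
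\E\,v_xv_y=e^{-\psi(x^{-1}y)/s}\qquad\forall x,y\in G.
\end{equation}
The next lemma is the stationarity of Brown--Resnick processes \cite{KSH}.

\begin{lem}\label{stationary}
Let $\Theta\ge0$ be a measurable function of finitely many coordinates on $(0,\infty)^G$, homogeneous of degree 2. Then $\E\,\Theta((v_{gx})_{x})$ does not depend on $g\in G$.
\end{lem}

\begin{proof}
It is equal to $\E\big[v_g^2\,\Theta((v_{gx}/v_g)_x)\big]$. Under the probability measure with density $v_g^2$, the process $\log(v_{gx}/v_g)$ is Gaussian. Its covariance is that of $Z_{gx}-Z_g$, and its mean is
$$2\E[(Z_{gx}-Z_g)Z_g]-\E Z_{gx}^2+\E Z_g^2=-\E(Z_{gx}-Z_g)^2.$$
Neither depends on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
By Lemma \ref{stationary}, the kernel $\E K_v$ is left-invariant on $H\wr G$. Set $\Psi_s(\gamma)=\E K_v(1,\gamma)$. Part (i) follows from Lemma \ref{Kv}(a,b), since $\E(v_x-v_1)^2\le2\psi(x)/s$ by \eqref{overlap}.

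For (ii), put $b_0=4v_1^2$ and $b_i=v_{y_i}^2$ for $1\le i\le N$. Non-negative numbers satisfy $\max b_i\ge\sum b_i-\sum_{i<j}\min(b_i,b_j)$. So Lemma \ref{Kv}(c) gives
$$K_v(1,wx)\ge\max_{0\le i\le N}b_i-b_0\ge\sum_{i=1}^Nb_i-\sum_{0\le i<j\le N}\sqrt{b_ib_j}.$$
By \eqref{overlap}, $\E b_i=1$ for $i\ge1$, and $\E\sqrt{b_ib_j}\le1/(N+1)$ for $i\neq j$. Thus $\Psi_s(wx)\ge N-N/2$.
\end{proof}

\subsection{Summation over scales}
\begin{proof}[Proof of Theorem \ref{main}, (iii)$\Rightarrow$(i)]
Let $\psi,\psi_H$ be conditionally negative definite functions on $G,H$, both bounded below by $\sigma(|\cdot|)$. With $\eps_j$ as in Lemma \ref{series}, set
$$\Psi=\sum_{j\in\Z}\eps_j4^j\,\Psi_{4^j}.$$
By Theorem \ref{lift}(i) the series converges on $G\cup H$, hence everywhere, since $\sqrt\Psi$ is subadditive.

Fix $wx\in H\wr G$. Let $S_0=\Supp(w)\cup\{1,x\}$. For $k\ge1$, choose $S_k\subset S_{k-1}$ containing $1$, and maximal subject to $\psi(y^{-1}y')\ge4^k$ for all distinct $y,y'\in S_k$. This inequality also holds for $k=0$, as $\sigma(1)=1$. Put $N_k=\#S_{k-1}-1$. Each $y\in S_{k-1}\setminus S_k$ has a neighbour $y'\in S_k$ with $\sigma(|y^{-1}y'|)<4^k$, so that $|y^{-1}y'|\le r_k$. Joining $y$ to $y'$ produces a spanning tree of $S_0$, whence
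\begin{equation}\label{tour}
m(w,x)\le3\sum_{k\ge1}N_kr_k.
\end{equation}

From now on, consider only those $k$ with $N_k\ge1$. Define an integer $n_k\ge1$ by $2^{n_k-1}\le N_k<2^{n_k}$, and let $j_k$ be the largest integer such that $2n_k4^{j_k}\le4^{k-1}$. Since $n_k$ is non-increasing, $j_k$ is strictly increasing. Moreover $1\le4^{k-j_k}<32n_k\le4^{3n_k}$, so $\eps_{j_k}\ge a(k,n_k)$. As $\log(2N_k+2)\le2n_k$, Theorem \ref{lift}(ii) applies to $S_{k-1}$ with $s=4^{j_k}$. We get
$$\Psi(wx)\ge\sum_ka(k,n_k)\,\frac{4^k}{32n_k}\,\frac{N_k}2\ge\frac1{128}\sum_k\tsig(2^{n_k}r_k)\ge\frac1{384}\,\tsig(m(w,x)),$$
by \eqref{tour} and subadditivity. Finally $a(k,1)$ is bounded, so $\tsig(r_k)\lesssim4^k$, and therefore $\tsig\lesssim\sigma$ on $[1,\infty)$. By \eqref{length},
\[\tsig(|wx|)\lesssim\Psi(wx)+\sum_{y\in G}\psi_H(w_y),\]
and the right-hand side is conditionally negative definite.
\end{proof}

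\begin{rem}\label{noneq}
Suppose that $G$ and $H$ merely have Lipschitz maps into a Hilbert space, sending points at distance $t$ to points at distance at least $\rho(t)$. The same proof, written for kernels and without Lemma \ref{stationary}, gives under (iii) such a map on $H\wr G$ with $\trho$ in place of $\rho$.
\end{rem}

\section{A group with prescribed compression}\label{sec:group}

\begin{thm}\label{group}
There exist a finitely generated group $P$ with compression function $\rho$, an element $\tau\in P$, and finite subgroups $E_k\subset P$ with symmetric generating sets $T_k$ $(k\ge1)$, such that:
\begin{itemize}
\item[(a)] the Cayley graphs of the $(E_k,T_k)$ are 3-regular, with Cheeger constants bounded away from $0$;
\item[(b)] each element of $T_k$ is a product of at most $4k+1$ generators of $P$ and at most two factors $\tau^{\pm2^k}$;
\item[(c)] at least half of the elements $y\in E_k$ satisfy $|y|\gtrsim r_k$ in $P$.
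\end{itemize}
\end{thm}

Lowering compression by means of rescaled expanders goes back to Arzhantseva, Dru\c tu and Sapir \cite{ADS}. We borrow from \cite{BZ} the device of placing two generating subgroups of an expander far apart. In those papers, the upper and lower bounds on compression differ by a logarithmic factor, which we cannot afford here. We avoid it by letting a single translation $\tau$ serve all scales at once.

\subsection{The construction}
Write $\PSL_2(\Z)=A*B$, with $A$ of order 2 and $B$ of order 3. For a prime $q\ge5$, let $E(q)$ be the image of this group in $\PSL_2(\Z/q\Z)\times A\times B$, generated by the three non-trivial elements of $A\cup B$. The map to $A\times B$ factors through reduction modulo 6, so $E(q)$ is a quotient of $\SL_2(\Z/6q\Z)$. By Selberg's theorem, the $E(q)$ form a family of expanders \cite[Section 4.4]{Lu}. Hence $E(q)$ has diameter $\lesssim\log q$. By counting, half of its elements have length at least $1+c\log q$, for some absolute $c>0$. Using Bertrand's postulate, choose $q_k$ with $\log q_k\asymp2^{-k}r_k$, and set $E_k=E(q_k)$.

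Let $\F$ be the free group on $\tau,\theta$, and put $\omega_k=\theta^k\tau^{2^k}\theta^{-k}$ for $k\ge1$. Consider the bipartite graph with vertex set $V=\F\times\{A,B\}$ in which $(x,A)$ is joined to $(x\omega_k,B)$ by an edge labelled $k$, for all $x$ and $k$. Since the $\omega_k$ form a free family, this graph is a forest. We denote adjacency by $\sim$, and the projection of $z\in V$ to $\F$ by $\bar z$.

For $z\in V$, let $\Lambda_z$ be a copy of $A$ or $B$, according to the type of $z$. Let $\Lambda$ be the quotient of the free product of the $\Lambda_z$ obtained by imposing, for each edge $\{z,z'\}$ labelled $k$, all the relations of $E_k$ on $\Lambda_z*\Lambda_{z'}\simeq A*B$. The group $\F$ acts on $V$ and on $\Lambda$, and we set
$$P=\Lambda\rtimes\F.$$
It is generated by $\tau^{\pm1},\theta^{\pm1},\Lambda_{(1,A)}$ and $\Lambda_{(1,B)}$. For $w\in\Lambda$ and $x\in\F$, we have
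\begin{equation}\label{Plength}
|wx|=\min\Big\{N+\sum_{i=0}^N|\bar z_i^{-1}\bar z_{i+1}|\Big\},
\end{equation}
the minimum being over all words $w=s_1\cdots s_N$ with letters $s_i\in\Lambda_{z_i}$, where $z_0=\bar z_0=1$ and $z_{N+1}=\bar z_{N+1}=x$. We call a word for $w$ \emph{minimal} if $N$ is as small as possible.

For $U\subset V$, let $\Lambda_U$ be the subgroup generated by the $\Lambda_z$ with $z\in U$. Each $E_k$ retracts onto $A$ killing $B$, and onto $B$ killing $A$. Consequently, erasing the letters outside $U$ defines a retraction $\Lambda\to\Lambda_U$. For the same reason, if $e$ is an edge labelled $k$, erasing the letters outside $e$ defines a homomorphism $\Lambda\to E_k$, and so $\Lambda_e\simeq E_k$.

We identify $E_k$ with $\Lambda_e$ for $e=\{(1,A),(\omega_k,B)\}$. Properties (a) and (b) are clear. If $y$ has length $L$ in $E_k$, then by the above homomorphism any word for $y$ switches at least $L-1$ times between the two ends of $e$. So $|y|\ge2^k(L-1)$ by \eqref{Plength}, and (c) follows. It remains to check that $\rho$ is a compression function for $P$.

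\subsection{Kernels attached to independent sets}
For $x\in\F$, let $\psi_\F(x)$ be the sum of the squares of the exponents when $x$ is written as an alternating product of powers of $\tau$ and $\theta$. This is the squared norm of the cocycle with values in $\ell^2(\F/\langle\tau\rangle)\oplus\ell^2(\F/\langle\theta\rangle)$ which maps $\tau$ to $\delta_{\langle\tau\rangle}$ and $\theta$ to $\delta_{\langle\theta\rangle}$. Call this cocycle $f$, and extend it to $V\sqcup\F$ by $f(z)=f(\bar z)\oplus\delta_z$ for $z\in V$, adding a summand $\ell^2(V)$. Denote the target space by $\mathcal H$. The kernel $\kappa(z,z')=\|f(z)-f(z')\|^2$ on $V\sqcup\F$ is $\F$-invariant. It satisfies $\kappa(z,z')\ge\psi_\F(\bar z^{-1}\bar z')\ge|\bar z^{-1}\bar z'|$, and one can add 1 to these lower bounds if $z\ne z'$ and $z'\in V$.

A subset $I\subset V$ is \emph{independent} if it contains no edge.

\begin{lem}\label{KI}
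For each independent set $I$ there is a conditionally negative definite kernel $K_I$ on $P$ with the following property. Let $w^{-1}w'=s_1\cdots s_N$ be a minimal word, with $s_i\in\Lambda_{z_i}$. Delete from the sequence $(x,z_1,\dots,z_N,x')$ the vertices $z_i\notin I$. Then $K_I(wx,w'x')$ is the sum of $\kappa$ over the pairs of consecutive remaining terms.
\end{lem}

\begin{proof}
Let $U=V\setminus I$, and let $\delta\in\ell^2(\Lambda/\Lambda_U)$ be the Dirac mass at the trivial coset. Let $\Lambda$ act on $\ell^2(\Lambda/\Lambda_U)\otimes\mathcal H$ through the first factor. The formula
$$\beta(s)=(\delta-s\delta)\otimes f(z)\qquad(s\in\Lambda_z)$$
defines a cocycle on the free product of the $\Lambda_z$, which vanishes on $\Lambda_z$ for $z\in U$. Every edge $\{z,z'\}$ has an end in $U$, say $z'$, and then $\beta$ coincides on $\Lambda_z*\Lambda_{z'}$ with the coboundary of $\delta\otimes f(z)$. So $\beta$ vanishes on the relators, and descends to $\Lambda$.

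Set $\Phi(wx)=\beta(w)+w\delta\otimes f(x)$ and $K_I(g,g')=\|\Phi(g)-\Phi(g')\|^2$. This kernel is $\Lambda$-invariant, so we may suppose that $w=1$. Put $w_i=s_1\cdots s_i$, $z_0=x$ and $z_{N+1}=x'$. Let $0=i_0<i_1<\dots<i_{p+1}=N+1$ be the indices of the remaining terms. Summation by parts gives
$$\Phi(w'x')-\Phi(x)=\sum_{l=0}^pw_{i_l}\delta\otimes\big(f(z_{i_{l+1}})-f(z_{i_l})\big).$$
The cosets $w_{i_l}\Lambda_U$ are pairwise distinct. Indeed, otherwise some subword ending with a letter in $I$ would represent an element of $\Lambda_U$, and the retraction onto $\Lambda_U$ would shorten it. So the summands are orthogonal.
\end{proof}

\subsection{A random independent set}
Consider the Markov chain on $\{0,1\}$ which goes from $1$ to $0$ surely, and from $0$ to $1$ with probability $1/2$. It is reversible, with stationary measure $(2/3,1/3)$. Run the stationary chain along each tree of the forest, independently, and let $I$ be the set of vertices in state $1$. This is an independent set, and its law is $\F$-invariant. Two vertices at distance $d$ both belong to $I$ with probability $\frac13\big(\frac13+\frac23(-\frac12)^d\big)$, which is at least $1/12$ if $d\ne1$. For vertices in different trees, the probability is $1/9$.

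By Lemma \ref{KI}, the kernel $\E K_I$ is invariant under $\Lambda$ and $\F$. So $\psi(g)=\E K_I(1,g)$ is a conditionally negative definite function on $P$. The proof of Theorem \ref{group} is completed by the following estimate.

\begin{prop}
We have $\sigma(|g|)\lesssim\psi(g)$ for $g\in P$.
\end{prop}

\begin{proof}
Write $g=wx$, choose a minimal word for $w$, and let $z_0=1,z_1,\dots,z_N,z_{N+1}=x$ be the associated sequence. The terms $z_0,z_{N+1}\in\F$ are never deleted, and are regarded as adjacent to nothing. Two non-adjacent terms both remain with probability at least $1/12$, and if $z_{i-1}$ remains and $z_{i-1}\sim z_i$, then $z_i$ is deleted. Hence
\begin{equation}\label{psilow}
12\,\psi(g)\ge\sum_{i:\ z_i\not\sim z_{i+1}}\kappa(z_i,z_{i+1})+\sum_{i:\ z_i\sim z_{i-1}\not\sim z_{i+1}}\kappa(z_{i-1},z_{i+1}).
\end{equation}

Give the step from $z_i$ to $z_{i+1}$ the cost $|\bar z_i^{-1}\bar z_{i+1}|$, plus $1$ if $i<N$. By \eqref{Plength}, $|g|$ is at most the total cost. By minimality, consecutive vertices are distinct. So a step with $z_i\not\sim z_{i+1}$ costs at most $\kappa(z_i,z_{i+1})$, and the first sum in \eqref{psilow} accounts for all such steps.

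Group the other steps into maximal runs of consecutive steps along one edge. Consider a run along an edge $e$ labelled $k$. Its letters form a minimal word in $\Lambda_e\simeq E_k$, so it has $\lesssim2^{-k}r_k$ steps, each of cost $2^k+2k+1$. Thus $\sigma$ of its total cost is $\lesssim4^k$. Suppose that its last step goes from $z_{i-1}$ to $z_i$, so that $z_{i+1}\notin e$. There are three cases.
\begin{itemize}
\item $z_{i+1}$ is adjacent to neither end of $e$. Then
$$4^k\le\kappa(z_{i-1},z_i)\le2\kappa(z_{i-1},z_{i+1})+2\kappa(z_i,z_{i+1}).$$
\item $z_{i+1}\sim z_i$, by an edge labelled $l\ne k$. Then $z_{i-1}\not\sim z_{i+1}$, and $\bar z_{i-1}^{-1}\bar z_{i+1}$ is $\omega_k\omega_l^{-1}$ or $\omega_k^{-1}\omega_l$. So $\kappa(z_{i-1},z_{i+1})\ge4^k$.
\item $z_{i+1}\sim z_{i-1}$. Then $z_i\not\sim z_{i+1}$, and in the same way $\kappa(z_i,z_{i+1})\ge4^k$.
\end{itemize}
In each case, $4^k$ is at most twice the sum of the terms of index $i$ in \eqref{psilow}. Different runs give different $i$. We conclude by subadditivity of $\sigma$.
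\end{proof}

\subsection{The group $G_\rho$}
We define
$$G_\rho=P\wr\Z.$$
The diameter $D(wx)$ of $\Supp(w)\cup\{0,x\}\subset\Z$ is the number of edges of the line that cut this set. It is a conditionally negative definite function on $G_\rho$ by \cite[Theorem 4.2]{CSV}, which lifts invariant wall metrics on the base to the wreath product. As $m(w,x)\le2D(wx)$, formula \eqref{length} gives $\sigma(|wx|)\lesssim D(wx)+\sum_y\psi(w_y)$. So $\rho$ is a compression function for $G_\rho$.

\section{Actions of lamplighter groups}\label{sec:obstruction}

\subsection{An $L^4$-metric on the base}
Let $G$ be a countable group, and $c$ the generator of $C_2\subset C_2\wr G$. For a finite subset $S\subset G$, write $c_S=\prod_{y\in S}ycy^{-1}$.

\begin{prop}\label{L4}
Let $\pi$ be a unitary representation of $C_2\wr G$, let $\xi$ be a vector fixed by $c$, and put $\psi(\gamma)=\|\pi(\gamma)\xi-\xi\|^2$. There exist a measure $\nu$, functions $h_x\in L^4(\nu)$ for $x\in G$, and a symmetric subadditive function $\ell$ on $G$ such that:
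\begin{itemize}
\item[(a)] $\|h_x-h_y\|_4=\ell(x^{-1}y)$, and $\ell^4\le\psi$ on $G$;
\item[(b)] $\psi(x^{-1}c_Sx)\le4\int\max_{y\in S}|h_y-h_x|^4d\nu$ for $x\in G$ and finite non-empty $S\subset G$;
\item[(c)] $\sum_{k\ge0}4^{-k}\ell(g^{2^k})^4\le1156\,\psi(g)$ for every $g\in G$.
\end{itemize}
\end{prop}

The use of spectral measures below is classical; compare \cite{CI,CT}. The point is (c), which fails for $\psi$ itself in place of $\ell^4$. It comes from a discrete form of the inequality $\int|(\sqrt u)'|^4\lesssim\int|u''|^2$ for $u\ge0$ (see \cite{LV}).

\begin{proof}
Identify the dual of $C_2^{(G)}$ with $2^G$, a subset $Y$ corresponding to the character $c_S\mapsto(-1)^{\#(Y\cap S)}$. Let $\mu_x$ be the spectral measure of $\xi_x=\pi(x)\xi$. Choose a finite measure $\nu$ dominating all the $\mu_x$, and put
$$h_x=(d\mu_x/d\nu)^{1/4},\qquad u_x=h_x^2.$$
If $\Theta$ is continuous and positively homogeneous of degree 4, the integral $\int\Theta(h_{x_1},\dots,h_{x_m})\,d\nu$ does not depend on the choice of $\nu$. Since $\mu_{gx}=g_*\mu_x$, it is unchanged when the $x_i$ are translated by $g$. We refer to this as \emph{invariance}. In particular $\ell$ is well defined.

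By the Cauchy--Schwarz inequality, the spectral measure of the pair $(\xi_x,\xi_y)$ has density at most $u_xu_y$ in modulus. So
$$\|h_x-h_y\|_4^4\le\|u_x-u_y\|_2^2\le\|\xi_x-\xi_y\|^2=\psi(x^{-1}y),$$
which proves (a). As $ycy^{-1}$ fixes $\xi_y$, the function $h_y$ vanishes almost everywhere on $\{Y:y\in Y\}$. Now
$$\psi(x^{-1}c_Sx)=\|\pi(c_S)\xi_x-\xi_x\|^2\le4\int_{\{Y\cap S\ne\emptyset\}}h_x^4\,d\nu,$$
and (b) follows.

For (c), fix $g$ and set $p=h_g-h_1$, $q=h_{g^{-1}}-h_1$, $M=\max(|p|,|q|)$, and
$$\Delta=u_g-2u_1+u_{g^{-1}}=p(h_1+h_g)+q(h_1+h_{g^{-1}})=2h_1(p+q)+p^2+q^2.$$
By invariance, $\int q^4=\int p^4$ and $\int h_1q^3=-\int h_gp^3$. Hence $\int2h_1(p^3+q^3)=-\int(p^4+q^4)$. Using the last expression for $\Delta$, we deduce
\begin{equation}\label{parts}
\int\Delta\,(p^2-pq+q^2)\,d\nu=-\int pq(p-q)^2\,d\nu.
\end{equation}
We claim that, pointwise,
\begin{equation}\label{pointwise}
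M^4\le-4pq(p-q)^2+5|\Delta|M^2.
\end{equation}
By symmetry, suppose that $M=|p|$; note that $h_1+h_g\ge M$. If $pq\ge0$, then $|\Delta|\ge M^2$ and $pq(p-q)^2\le M^4$. If $pq<0$ and $|q|\ge M/4$, then $-4pq(p-q)^2\ge M^4$. If $pq<0$ and $|q|<M/4$, then $h_1+h_{g^{-1}}\le2h_1+|q|\le\frac94(h_1+h_g)$, so $|\Delta|\ge\frac7{16}M^2$. This proves \eqref{pointwise} in all cases.

Combining \eqref{parts} and \eqref{pointwise}, we get $\int M^4\le17\int|\Delta|M^2$. By Cauchy--Schwarz, $\ell(g)^4\le\int M^4\le289\|\Delta\|_2^2$. Put $e(g)=\|u_g-u_1\|_2^2$. The parallelogram identity and invariance give $\|\Delta\|_2^2=4e(g)-e(g^2)$. Applying this to the powers $g^{2^k}$, we find
\[\sum_{k\ge0}4^{-k}\ell(g^{2^k})^4\le289\sum_{k\ge0}4^{-k}\big(4e(g^{2^k})-e(g^{2^{k+1}})\big)\le1156\,e(g),\]
and $e(g)\le\psi(g)$.
\end{proof}

\subsection{Poincar\'e inequalities}
Consider a finite regular graph, with uniform probability measure $\mu$ on its vertices, and let $(x,x')$ be a uniformly random oriented edge. For a real function $h$ on the vertices, put $\|\nabla h\|_4=(\E|h(x)-h(x')|^4)^{1/4}$. Say that a set $Y$ of vertices is \emph{$\lambda$-expanding} if $\Pb(x\in Y,\,x'\notin Y)\ge\lambda\mu(Y)$. The following lemma is standard (compare \cite{Ma}).

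\begin{lem}\label{cheeger}
If $\varphi\ge0$ and every subset of its support is $\lambda$-expanding, then $\|\varphi\|_4\le4\lambda^{-1}\|\nabla\varphi\|_4$. If all sets of measure at most $1/2$ are $\lambda$-expanding, and $h$ has median $0$, then $\|h\|_4\le8\lambda^{-1}\|\nabla h\|_4$.
\end{lem}

\begin{proof}
Integrating over the level sets of $\varphi^4$,
$$\lambda\|\varphi\|_4^4\le\E(\varphi(x)^4-\varphi(x')^4)_+\le4\E\,\varphi(x)^3|\varphi(x)-\varphi(x')|\le4\|\varphi\|_4^3\|\nabla\varphi\|_4.$$
For the second assertion, apply the first to $h_+$ and $h_-$.
\end{proof}

\begin{lem}\label{cube}
For $n\ge1$, the Hamming cube $Q=(\Z/2\Z)^{8n}$ contains a set $\Cc\ni0$ of $2^n$ points at mutual distances at least $2n$. For every $h:Q\to\R$ and $x$ uniform in $Q$,
$$\E\max_{z\in\Cc}|h(x+z)-h(x)|^4\lesssim2^n\|\nabla h\|_4^4,$$
with an absolute constant.
\end{lem}

\begin{proof}
By Hoeffding's inequality, a ball of radius $2n$ has measure at most $e^{-n}$, so $\Cc$ can be chosen greedily. By the edge-isoperimetric inequality \cite{Ha}, every non-empty $Y\subset Q$ is $\lambda$-expanding for $\lambda=\frac1{8n}\log_2(1/\mu(Y))$.

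We may suppose that $h$ has median $0$ and that $D=\|\nabla h\|_4>0$. By Lemma \ref{cheeger}, $\|h\|_4\le64nD$. Put $t=64n2^{n/8}D$ and $\varphi=(|h|-t)_+$. The support of $\varphi$ has measure at most $2^{-n/2}$, so its subsets are $\frac1{16}$-expanding, and $\|\varphi\|_4\le64D$. Hence
$$\E\max_{z\in\Cc}|h(x+z)|^4\le8t^4+8\cdot2^n\|\varphi\|_4^4\lesssim(n^42^{n/2}+2^n)D^4\lesssim2^nD^4.$$
As $0\in\Cc$, the lemma follows.
\end{proof}

\subsection{Necessity of the series condition}
\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
Take an action of $C_2\wr G_\rho$ with compression function $\trho$, and move the origin to a point fixed by $c$. This yields a conditionally negative definite function $\psi_0$ with $\psi_0(c)=0$ and $\tsig(|\gamma|)\lesssim\psi_0(\gamma)+1$. Let $\zeta$ generate the acting copy of $\Z$ in $G_\rho=P\wr\Z$, and let $L_k\subset G_\rho$ be the finite group generated by the $\zeta^iE_k\zeta^{-i}$, for $1\le i\le8k$.

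Fix $k_0$. For small $\eta>0$, the function $\psi=(1-e^{-\eta\psi_0})/\eta$ satisfies $\psi\le\psi_0$ everywhere, and $\psi(c_S)\ge\psi_0(c_S)/2$ for all $S\subset L_k$ with $k\le k_0$. By the GNS construction, $\psi$ is of the form required in Proposition \ref{L4}, with $G=G_\rho$. Let $h,\ell,\nu$ be as given there. The implied constants below depend on $\psi_0$, but not on $k_0$ or $\eta$. By Proposition \ref{L4}(a,c), $\ell(g)\lesssim|g|$, and the numbers
$$b_k=4^{-k}\big(\ell(\tau^{2^k})+k\big)^4$$
satisfy $\sum_{k\ge1}b_k\lesssim1$. It therefore suffices to show that $m_k\lesssim b_k$ for $k\le k_0$.

By Theorem \ref{group}(b), $\ell^4\lesssim4^kb_k$ on $T_k$. For each $Y\in2^{G_\rho}$, apply Lemma \ref{cheeger} to the function $y\mapsto h_y(Y)$ on the expander $E_k$, minus its median. Integrating with respect to $\nu$, we see that the mean of $\ell^4$ over $E_k$ is $\lesssim4^kb_k$. By Theorem \ref{group}(c), there exists $y\in E_k$ with
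$$|y|\gtrsim r_k,\qquad\ell(y)^4\lesssim4^kb_k.$$
The elements $y_i=\zeta^iy\zeta^{-i}$, for $1\le i\le8k$, commute, and they also satisfy $\ell(y_i)^4\lesssim4^kb_k$.

Let $1\le n\le k$, and let $Q,\Cc$ be as in Lemma \ref{cube}. For $x\in Q=\{0,1\}^{8n}$, put
$$g_x=\prod_{i=1}^{8n}y_i^{x_i},\qquad S_x=\{g_{x+z}:z\in\Cc\},\qquad\gamma_x=g_x^{-1}c_{S_x}g_x.$$
Note that $\gamma_x=c_S$ for $S=g_x^{-1}S_x\subset L_k$. If $x,x'$ are adjacent in $Q$, then $g_x^{-1}g_{x'}=y_i^{\pm1}$ for some $i$. Apply Lemma \ref{cube} to the functions $x\mapsto h_{g_x}(Y)$, integrate over $Y$, and use Proposition \ref{L4}(b). We obtain $x\in Q$ such that
$$\psi(\gamma_x)\lesssim2^n4^kb_k.$$
On the other hand, the $2^n$ points of $S_x$ are at mutual distances at least $2n|y|$ in $G_\rho$. So $|\gamma_x|\ge(2^n-1)2n|y|\gtrsim n2^nr_k$. Since $4^kb_k\ge1$, we conclude that
\begin{equation}\label{final}
\tsig(n2^nr_k)\lesssim2^n4^kb_k\qquad(1\le n\le k).
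\end{equation}

Finally, given $1\le n'\le k$, let $n\ge1$ be minimal such that $n2^n\ge2^{n'}$. Then $n'/2\le n\le n'$, and $2^n\le8\cdot2^{n'}/n'$ by minimality. By \eqref{final},
$$a(k,n')\le n'2^{-n'}4^{-k}\,\tsig(n2^nr_k)\lesssim b_k.$$
Thus $m_k\lesssim b_k$, as required.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{integrals}]
(a) Here $\tsig(r_k)\le\tsig(2^nr_k)\le2^{2\alpha n}\tsig(r_k)$ with $2\alpha<1$, so $m_k\asymp4^{-k}\tsig(r_k)$. The integral of $\tsig\,d\rho/\rho^3$ over $[r_k,r_{k+1}]$ lies between constant multiples of $4^{-k}\tsig(r_k)$ and $4^{-k-1}\tsig(r_{k+1})$. Hence the series and the integral converge together.

(b) Here $r_k=4^k$. The function $\lambda(t)=\tsig(t)/t$ is non-increasing, and $a(k,n)=n\lambda(2^{n+2k})$. So $k\lambda(8^k)\le m_k\le k\lambda(4^k)$. The sums of both bounds converge if and only if $\int_1^\infty\lambda(t)\log t\,dt/t$ does.
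\end{proof}

\begin{proof}[Proof of Corollary \ref{logs}]
For $n\le k$, we have $2^k\le\rho(2^nr_k)\le4^k$. So, for $\trho=\rho_b$,
\begin{equation}\label{dk}
m_k\asymp k^{-2b}d_k,\qquad\text{where }d_k=\max_{1\le n\le k}\ n\,\frac{\sigma(2^nr_k)}{2^n\sigma(r_k)}.
\end{equation}
In general $1/2\le d_k\le k$, which proves (a); for its last assertion, note that $\rho\ge\rho_{1/2}$. In case (b) the sequence $d_k$ is bounded, and in case (c) we have $d_k=k$.
\end{proof}

\begin{ex}\label{between}
Let $0<\beta<1$, and let $\rho$ be an admissible function with $\rho(1)=1$, proportional to $\sqrt t\,\exp(-\log^\beta t)$ for large $t$. Then $\log r_k\asymp k$. For large $k$ and $n\le k$, the logarithm of $2^n\sigma(r_k)/\sigma(2^nr_k)$ is $\asymp nk^{\beta-1}$, so that $d_k\asymp k^{1-\beta}$. By \eqref{dk}, $\rho$ guarantees $\rho_b$ if and only if $b>1-\beta/2$.
\end{ex}

\end{document}
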